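\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amstext}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exam}[theor]{Example}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\es}{\emptyset}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mbbE}{\mathbb{E}}
\newcommand{\mbbG}{\mathbb{G}}
\newcommand{\mbbP}{\mathbb{P}}
\newcommand{\mbbN}{\mathbb{N}}
\newcommand{\rng}{\mathrm{rng}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\am}{\mathrm{am}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\nor}{\text{noisy-or}}
\newcommand{\eps}{\varepsilon}

\title[Elimination of aggregation functions in sparse models]
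{Asymptotic elimination of aggregation functions in dense and sparse directed graphical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A directed graphical model for a relational signature defines a probability distribution on the structures with domain $\{1,\ldots,n\}$. Queries about such structures can be written in a $[0,1]$-valued logic with aggregation functions. Koponen and Weitk\"amper showed that admissible aggregation functions can be asymptotically eliminated when the model is a noncritical lifted Bayesian network, in which case the conditional probabilities are constants.

We consider networks whose conditional probabilities are computed from the parent relations by means, maxima, minima and noisy-or, and may decay like arbitrary powers of $n$. Aggregations may be conditioned on arbitrary first-order formulas. We determine exactly which of these networks admit asymptotic elimination: those for which the size of a first-order definable set is, with high probability, either bounded or growing. This condition holds if no sum of exponents of the network is a positive integer. For every other set of exponents there is a network for which even the first-order convergence law fails. We also show that no further aggregation function can be added to the class that we eliminate.
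\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aggregation functions and logic}

An aggregation function turns one or more finite multisets of numbers in $[0,1]$ into a number in $[0,1]$. Standard examples are $\max$, $\min$, the arithmetic mean $\am$, the geometric mean $\gm$, and $\nor(\bar r)=1-\prod_i(1-r_i)$. In the logic $PLA$ of Koponen and Weitk\"amper \cite{KW1} such functions take the place of quantifiers. Since $\max$ and $\min$ are available, $PLA$ extends first-order logic.

\subsection{Directed graphical models}

A directed graphical model generates a random structure on $[n]=\{1,\ldots,n\}$ one relation at a time. The probability of $R(\bar a)$ is the value at $\bar a$ of a formula that mentions only earlier relations. In a {\em lifted Bayesian network} \cite{Kop20} this formula chooses between finitely many constants. Each relation is then either almost surely empty or holds for a positive proportion of the tuples. Many relations that one wants to model are sparse, and for them one needs probabilities such as $n^{-\alpha}$.

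\subsection{Problems and results}

The main theorem of \cite{KW1} says that, for a noncritical lifted Bayesian network, every $PLA$-formula with admissible aggregation functions is asymptotically equivalent to a formula without aggregation functions. Three things are excluded there: sparse relations, aggregation over anything but the tuples of a given identity type, and noisy-or. The first exclusion cannot simply be dropped. Shelah and Spencer \cite{SS} showed that the first-order convergence law fails in $G(n,n^{-\alpha})$ for rational $\alpha\in(0,1)$. For this reason the sequel \cite{KW2}, which admits sparse networks, gives up $\max$ and $\min$.

We keep $\max$ and $\min$ and locate the obstruction exactly. We work with {\em power-law networks} and {\em tame} queries (Definition~\ref{def:tame}). Both allow means, maxima and minima over arbitrary definable sets, and noisy-or in a restricted position. Our results are the following.
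\begin{enumerate}
\item For a power-law network, all tame noncritical formulas are asymptotically equivalent to first-order case distinctions between constants {\em if and only if} the induced distributions are uniformly finite (Theorem~\ref{thm:main}). At any fixed tuple of parameters the case distinction can be taken quantifier-free, and a convergence law follows (Corollary~\ref{cor:conv}).
\item Elimination holds for all networks with exponents in a given finite set {\em if and only if} no sum of these exponents is a positive integer. The same condition characterizes the first-order convergence law (Theorem~\ref{thm:exponents}).
\item For dense networks the case distinction is quantifier-free at all tuples simultaneously (Theorem~\ref{thm:dense}). This contains the main theorem of \cite{KW1}.
\item The class of aggregation functions that tame formulas may use without restriction is maximal (Theorem~\ref{thm:maximal}).
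\end{enumerate}

\subsection{Related work}

Jaeger \cite{Jae} proved a first-order convergence law for relational Bayesian networks with exponentially convergent aggregation functions, a class that contains noisy-or but not the mean. Koponen \cite{Kop20} proved almost sure quantifier elimination for lifted Bayesian networks. The passage from counting estimates to elimination, used in Proposition~\ref{prop:formulas}, follows \cite{KW1, KW2, KW3}. Expansions of deterministic base structures are studied in \cite{Kop24, KT}, and our results do not cover them.

Adam-Day, Benedikt and Larrauri \cite{ABL} proved convergence laws for a logic with means and suprema on $G(n,p)$ with $p$ constant or $p=c/n$, and left the case $p=n^{-\alpha}$ open. Benedikt and Zhukovskii \cite{BZ} settled it for irrational $\alpha\in(0,1)$, and also proved concentration of unbounded terms with summation. Theirs is the closest earlier result in the sparse setting. It concerns a single Erd\H{o}s--R\'enyi graph. Its convergence law for means and suprema is a special case of ours (Example~\ref{ex:networks}), but we do not treat unbounded terms.

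Section~\ref{sec:counting} uses the method of closures and generic extensions of Shelah and Spencer \cite{SS}. We use it in the form given by Baldwin and Shelah \cite{BS}, who treated independently sampled symmetric relations by means of Hrushovski's predimension \cite{Hru}. Extension counts go back to Spencer \cite{Spe}, and our notion of regularity is modelled on asymptotic classes \cite{MS}. What we add to this method is the treatment of relations whose probabilities depend on definable properties of earlier relations and are known only asymptotically, together with the converse, Lemma~\ref{lem:critical}.

\subsection{Organization}

Sections~\ref{sec:prelim}--\ref{sec:networks} introduce the notation, the logic and the networks. Section~\ref{sec:results} states the results. Section~\ref{sec:counting} estimates the sizes of definable sets, and Section~\ref{sec:elim} derives the elimination theorems. Section~\ref{sec:necessity} shows that the hypotheses are needed.

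\section{Preliminaries}\label{sec:prelim}

Signatures are finite and relational, and all arities are positive. The reduct of $\mcA$ to $\sigma'$ is $\mcA\uhr\sigma'$, and the substructure induced on a set $X$ is $\mcA|X$. We put $\varphi(\bar a,\mcA)=\{\bar b:\mcA\models\varphi(\bar a,\bar b)\}$. A {\em partition} is a finite list of first-order formulas $\gamma_i(\bar x)$, called {\em cells}, such that every tuple satisfies exactly one of them. A {\em complete identity type} specifies all equalities and inequalities between its variables. We write $\top$ for a valid formula.

The set of finite nonempty sequences from $[0,1]$ is $[0,1]^{<\omega}$. A $k$-ary {\em aggregation function} is a map $F:([0,1]^{<\omega})^k\to[0,1]$ that is invariant under reordering each argument. We put $\mathrm{length}^{-\alpha}(\bar r)=|\bar r|^{-\alpha}$ for $\alpha>0$. The abbreviation {\em w.h.p.} means with probability tending to $1$ as $n\to\infty$.

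\section{Probability logic with aggregation functions}\label{sec:logic}

Conditional probability logic $CPL(\sigma)$ \cite{Kop20} is first-order logic with the additional, freely nested, formulas
\[
r+\|\varphi\mid\psi\|_{\bar y}\geq\|\theta\mid\chi\|_{\bar y}
\qquad\text{and}\qquad
\|\varphi\mid\psi\|_{\bar y}\geq\|\theta\mid\chi\|_{\bar y}+r,
\]
where $r\geq0$. Here $\|\varphi\mid\psi\|_{\bar y}$ is the proportion of solutions $\bar y$ of $\psi$ that satisfy $\varphi$. Such a formula is false if one of its two proportions is undefined.

\begin{defin}\label{def:logic}{\bf (The logic $PLA^c(\sigma)$)}
The formulas, and their values $\mcA(\varphi(\bar a))\in[0,1]$ in finite structures, are given by the following rules.
\begin{enumerate}
\item Every constant in $[0,1]$ is a formula. Every $CPL(\sigma)$-formula is a formula, with value $0$ or $1$.
\item If $\mathsf C:[0,1]^k\to[0,1]$ is continuous, then $\mathsf C(\varphi_1,\ldots,\varphi_k)$ is a formula, evaluated by applying $\mathsf C$.
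\item If $F$ is a $k$-ary aggregation function and $\chi_1,\ldots,\chi_k\in CPL(\sigma)$, then
\[
F(\varphi_1,\ldots,\varphi_k:\bar y:\chi_1,\ldots,\chi_k)
\]
is a formula in which $\bar y$ is bound. Its value at $\bar a$ is $F(\bar r_1,\ldots,\bar r_k)$, where $\bar r_i=(\mcA(\varphi_i(\bar a,\bar b)):\bar b\in\chi_i(\bar a,\mcA))$. The value is $0$ if some $\bar r_i$ is empty.
\end{enumerate}
\end{defin}

The connectives $\neg,\wedge,\vee,\to$ denote $1-u$, $\min$, $\max$ and $\min(1,1-u+v)$. The {\em weighted mean} is the connective $uv+(1-u)w$. The logic $PLA$ is the fragment with these five connectives in which rule (1) gives only constants and atomic formulas, and in rule (3) all $\chi_i$ are the same complete identity type.

\begin{defin}
A {\em first-order basic formula} has the form $\bigwedge_i(\gamma_i(\bar x)\to c_i)$, where the $\gamma_i$ form a partition and $c_i\in[0,1]$. Its value on $\gamma_i$ is $c_i$. It is a {\em basic probability formula} if the $\gamma_i$ are quantifier-free.
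\end{defin}

\section{Directed graphical models and induced distributions}\label{sec:networks}

Let $\mbbP=(\mbbP_n)$, where $\mbbP_n$ is a probability distribution on the $\sigma$-structures with domain $[n]$.

\begin{defin}
Formulas $\varphi(\bar x)$ and $\psi(\bar x)$ are {\em asymptotically equivalent} if for every $\eps>0$, w.h.p.\ $|\mcA(\varphi(\bar a))-\mcA(\psi(\bar a))|\leq\eps$ for all $\bar a$. A formula is {\em noncritical} if every $CPL$-formula used to build it in rules (1) and (3) is asymptotically equivalent to a first-order $\sigma$-formula.
\end{defin}

\begin{defin}{\bf (Networks and their exponents)}
Let $\sigma=\{R_1,\ldots,R_s\}$ and $\sigma_i=\{R_1,\ldots,R_i\}$. A {\em network} $\mbbG$ consists of formulas $\theta_i(\bar x)\in PLA^c(\sigma_{i-1})$, where $|\bar x|$ is the arity of $R_i$. The parents of $R_i$ are the symbols in $\theta_i$. The induced distribution $\mbbP_n$ is generated as follows: given $\mcA\uhr\sigma_{i-1}$, the events $R_i(\bar a)$ are independent and have probabilities $\mcA(\theta_i(\bar a))$.

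A number $\alpha\geq0$ is an {\em exponent} of $\mbbG$ if there are $i$, $q\in\{\theta_i,\neg\theta_i\}$ and $\mu>0$ with the following property. For every $\eps>0$, with probability not tending to $0$, some $\bar a$ satisfies $|n^{\alpha}\mcA(q(\bar a))-\mu|\leq\eps$.

A set of nonnegative reals is {\em resonant} if some finite sum of its elements, with repetitions allowed, is a positive integer.
\end{defin}

\begin{defin}{\bf (Uniform finiteness)}
$\mbbP$ is {\em uniformly finite} if for every first-order $\varphi(\bar x,\bar y)$ there is $m$ such that, for every $m'$, w.h.p.\ no $\bar a$ satisfies $m\leq|\varphi(\bar a,\mcA)|\leq m'$.
\end{defin}

Let $f(\bar x)$ assign a nonnegative real to every structure and tuple. We write $f\sim\mu n^d$ {\em on} $\gamma(\bar x)$ if for every $\eps>0$, w.h.p.\ $|f(\bar a)-\mu n^d|\leq\eps\mu n^d$ for all $\bar a$ that satisfy $\gamma$. We call $f$ {\em negligible} on $\gamma$ if for every $C$, w.h.p.\ $f(\bar a)\leq n^{-C}$ for all such $\bar a$. Cells that are w.h.p.\ empty are always ignored.

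\begin{defin}{\bf (Regularity)}
The function $f$ is {\em piecewise monomial} if there is a partition such that, on each cell, $f$ is negligible or $f\sim\mu n^d$ for some $\mu>0$ and real $d$.

$\mbbP$ is {\em regular} if $|\varphi(\bar x,\mcA)|$ is piecewise monomial for every first-order $\varphi(\bar x,\bar y)$. It is {\em densely regular} if, in addition, whenever $\varphi$ implies a complete identity type that gives $\bar y$ exactly $d$ elements outside $\bar x$, all the monomials have exponent $d$.
\end{defin}

On a cell, a piecewise monomial count is w.h.p.\ either a fixed integer or asymptotic to $\mu n^d$ with $d>0$. So regularity implies uniform finiteness.

\section{Admissibility and the main results}\label{sec:results}

\subsection{Admissibility}

In \cite{KW1} an aggregation function $F$ is called {\em admissible} if it has two properties. First, it is continuous on arguments of any fixed lengths. Second, its values on two sequences of inputs have difference tending to $0$ whenever, in each argument, the lengths strictly increase and the entries of both sequences accumulate at the same finitely many points with the same positive limiting proportions. In sparse structures, sets of different orders of magnitude occur side by side, and we need a test that reflects this.

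\begin{defin}{\bf (Power-admissibility)}
A {\em profile} is a finite nonempty list of triples $(c_j,\mu_j,d_j)$ with $c_j\in[0,1]$, $\mu_j>0$ and $d_j\geq0$, where $\mu_j$ is an integer if $d_j=0$. A sequence $\bar r$ {\em fits} the profile at $(n,\eta)$ if its entries can be split into blocks so that block $j$ has between $(1-\eta)\mu_jn^{d_j}$ and $(1+\eta)\mu_jn^{d_j}$ entries, all within $\eta$ of $c_j$. A family $(\bar r_n)$ {\em tests} the profile if, for every $\eta>0$ and all large $n$, $\bar r_n$ fits it at $(n,\eta)$.

A $k$-ary $F$ {\em converges at} profiles $\Pi_1,\ldots,\Pi_k$ if $F(\bar r_{1,n},\ldots,\bar r_{k,n})$ converges whenever $(\bar r_{i,n})$ tests $\Pi_i$ for each $i$. It is {\em power-admissible} if it converges at all $k$-tuples of profiles.
\end{defin}

The functions $\max$, $\min$ and $\am$ are power-admissible. Their limits are $\max_jc_j$, $\min_jc_j$, and the $\mu_j$-weighted average of the $c_j$ over those $j$ for which $d_j$ is maximal. The function $\mathrm{length}^{-\alpha}$ is also power-admissible.

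\begin{lem}\label{lem:test}
(i) Suppose that $F$ converges at $\Pi_1,\ldots,\Pi_k$. Then there is $c$ such that for every $\eps>0$ there are $\eta>0$ and $n_0$ with the following property. If $n\geq n_0$ and each $\bar r_i$ fits $\Pi_i$ at $(n,\eta)$, then $|F(\bar r_1,\ldots,\bar r_k)-c|\leq\eps$.\\
(ii) An admissible $F$ converges at $\Pi_1,\ldots,\Pi_k$ if all $d_j$ in these profiles are equal.
\end{lem}

\noindent{\bf Proof.}
(i) Fix one testing family and let $c$ be the limit along it. If the claim fails for $\eps$, there are $n_1<n_2<\cdots$ and inputs that fit at $(n_l,1/l)$ on which $|F-c|>\eps$. Insert these inputs into the fixed family at the indices $n_l$ with $l$ even. The result is a testing family on which $F$ diverges.

(ii) If the common exponent is $0$, use continuity at fixed lengths. Otherwise, any two subsequences of a testing family have further subsequences with strictly increasing lengths. After blocks with equal $c_j$ are merged, the second condition of admissibility applies to them. So the values of $F$ have only one limit point.
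\hfill$\square$

\subsection{Sharp and tame formulas}

A query needs to be known only up to a small additive error. A formula that defines a small probability must be known up to a small relative error. We therefore define two classes together.

\begin{defin}\label{def:tame}
The {\em sharp} and the {\em tame} formulas are the least classes that satisfy the following rules.
\begin{itemize}
\item[(S1)] Constants and $CPL$-formulas are sharp. If $p:\mbbN^+\to[0,1]$ and $p(n)\sim\mu n^{-\alpha}$ with $\mu,\alpha>0$, then the sentence with value $p(n)$ on domains of size $n$ is sharp. (It is an aggregation whose function depends only on the length.)
\item[(S2)] The sharp formulas are closed under $\neg$, $\wedge$, $\vee$ and weighted means, and under aggregation with $\am$, $\max$, $\min$, $\nor$ and $\mathrm{length}^{-\alpha}$.
\item[(S3)] A tame formula is sharp if, for some $\eps>0$, all its values lie in $[\eps,1-\eps]$.
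\item[(T)] Sharp formulas are tame. The tame formulas are closed under continuous connectives and under aggregation with power-admissible functions.
\end{itemize}
A {\em power-law network} is a network in which each $\theta_i$ is sharp, and is noncritical with respect to the induced distributions on $\sigma_{i-1}$-structures.
\end{defin}

\begin{exam}\label{ex:networks}
Let $\alpha\in(0,1)$ be irrational. If $R(x,y)$ has probability $n^{-\alpha/2}$, then $x\neq y\wedge R(x,y)\wedge R(y,x)$ defines the random graph $G(n,n^{-\alpha})$. The exponents of this network are nonresonant.

For an example with dependencies, let $P(x)$ have probability $1/2$ and let $E(x,y)$ have probability $n^{-\alpha}$. Let $S$ be the sigmoid function, and give $Q(x,y)$ the probability
\[
\nor\big(\tfrac12:z:E(x,z)\wedge E(z,y)\big)\ \vee\ n^{-\alpha}\cdot S\big(\am(P(z):z:E(x,z))\big).
\]
This is a power-law network with exponents $0$ and $\alpha$.
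\end{exam}

\subsection{The main results}

\begin{theor}\label{thm:main}{\bf (Characterization of asymptotic elimination)}
Let $\mbbP$ be induced by a power-law network $\mbbG$. The following are equivalent:
\begin{itemize}
\item[(a)] Every tame noncritical formula is asymptotically equivalent to a first-order basic formula.
\item[(b)] $\mbbP$ is uniformly finite.
\item[(c)] $\mbbP$ is regular.
\end{itemize}
These conditions hold if the set of exponents of $\mbbG$ is nonresonant.
\end{theor}

\begin{cor}\label{cor:conv}{\bf (Convergence)}
Suppose that the conditions of Theorem~\ref{thm:main} hold and that $\varphi(\bar x)$ is tame and noncritical. Then there is a basic probability formula $\psi(\bar x)$ such that, for every fixed tuple $\bar a$ of positive integers, $\mcA(\varphi(\bar a))-\mcA(\psi(\bar a))\to0$ in probability. Moreover, $\mcA(\varphi(\bar a))$ converges in distribution to a law with finite support. If $\varphi$ is a sentence, then its value converges in probability to a constant.
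\end{cor}

\begin{theor}\label{thm:dense}{\bf (Dense networks)}
Extend rule {\rm(T)}, for networks as well as queries, by allowing aggregation with any admissible function when all conditions $\chi_i$ are the same complete identity type. If a power-law network has no positive exponent, then every tame noncritical formula is asymptotically equivalent to a basic probability formula.
\end{theor}

The extended rule is used only in connection with Theorem~\ref{thm:dense}.

\begin{theor}\label{thm:exponents}{\bf (The range of exponents)}
For a finite set $E$ of positive reals the following are equivalent:
\begin{itemize}
\item[(a)] $E$ is nonresonant.
\item[(b)] The conditions of Theorem~\ref{thm:main} hold for every power-law network with exponents in $E\cup\{0\}$.
\item[(c)] For every such network, the probability of every first-order sentence converges.
\end{itemize}
\end{theor}

\begin{theor}\label{thm:maximal}{\bf (Maximality)}
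Suppose that the $k$-ary aggregation function $F$ is not power-admissible. Then there are a uniformly finite power-law network, tame noncritical formulas $\varphi_i$ and quantifier-free formulas $\chi_i$ such that $F(\varphi_1,\ldots,\varphi_k:y:\chi_1,\ldots,\chi_k)$ is not asymptotically equivalent to any first-order basic formula.
\end{theor}

\begin{rem}{\bf (Lifted Bayesian networks)}
A lifted Bayesian network assigns the probability $\mu_{R,j}$ to $R(\bar x)$ in the case $\chi_{R,j}(\bar x)$. The sharp formulas $\bigvee_j(\chi_{R,j}\wedge\mu_{R,j})$ induce the same distributions and give no positive exponent. By \cite[Theorem~3.14]{Kop20}, if the cases of such a network are noncritical in the sense of that paper, then every $CPL$-formula that is noncritical in that sense is asymptotically equivalent to a quantifier-free one. Applied to the initial subnetworks, this shows that the networks of \cite{KW1} are power-law networks. So Theorem~\ref{thm:dense} contains the main theorem of \cite{KW1}.

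Noncriticality remains a mild condition in our setting. If $\mbbP$ is regular, then proportions of first-order formulas are asymptotically equivalent to first-order basic formulas, by Proposition~\ref{prop:formulas}. Working outwards from the innermost subformulas, each threshold $r$ therefore has only finitely many values to avoid.
\end{rem}

\section{Counting definable sets}\label{sec:counting}

In Section~\ref{sec:elim} we shall split each relation of a network into pieces. On each piece the conditional probability is asymptotic to a single monomial, and the piece is selected by a first-order formula, its {\em guard}. The present section studies structures of this kind. We show that the type of a tuple is determined by a bounded closure, and we count the realizations of each closure type. The count works unless the guards permit an extension whose expected number of copies has constant order. In that case uniform finiteness fails.

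\subsection{Guarded models}

Let $\tau=\{N_1,\ldots,N_s\}$ and $\tau_j=\{N_1,\ldots,N_j\}$. Fix $\alpha_j\geq0$ and $\mu_j>0$, with $\mu_j<1$ if $\alpha_j=0$, and put $p_j=\mu_jn^{-\alpha_j}$.

A {\em site on} a set $X$ is a pair $e=(j,\bar a)$, where $\bar a$ is a tuple from $X$ whose length is the arity of $N_j$. We put $\alpha_e=\alpha_j$. The site is {\em sparse} if $\alpha_e>0$ and {\em dense} otherwise. It is an {\em atom} of a $\tau$-structure if $N_j(\bar a)$ holds there. Injections act on sites in the obvious way. Let the variables $U_e$, for $e$ on $[n]$, be independent and uniform on $[0,1]$.

\begin{defin}
A sequence of random $\tau$-structures $\mcB$ on $[n]$, defined jointly with the $U_e$, is a {\em guarded model} if there are first-order $\tau_{j-1}$-formulas $\gamma_j$ with the following property. For every $\eta>0$, w.h.p.\ every site $e=(j,\bar a)$ satisfies
\begin{align*}
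\mcB\models\gamma_j(\bar a)\text{ and }U_e\leq(1-\eta)p_j\ &\Longrightarrow\ \mcB\models N_j(\bar a),\\
\mcB\models N_j(\bar a)\ &\Longrightarrow\ \mcB\models\gamma_j(\bar a)\text{ and }U_e\leq(1+\eta)p_j.
\end{align*}
\end{defin}

Let $\mcB^+$ be the structure whose atoms are the sparse sites $e=(j,\bar a)$ with $U_e\leq2p_j$. Its atoms are independent, and w.h.p.\ they include all sparse atoms of $\mcB$.

For subsets $X\subseteq Y$ of a finite $\tau$-structure put
\[
\delta(X)=|X|-\sum_{e\text{ an atom on }X}\alpha_e,\qquad\delta(Y/X)=\delta(Y)-\delta(X).
\]
Counting atoms gives the submodularity inequality
\begin{equation}\label{eq:submod}
\delta(X\cup Y/X)\leq\delta(Y/X\cap Y).
\end{equation}

\begin{lem}\label{lem:moment}
Let $H$ be a finite $\tau$-structure and $K\subseteq H$. Let $S$ be a set of sites on $H$ but not on $K$, whose sparse members are exactly the sparse atoms of $H$ not on $K$. For $e\in S$ let $I_e\subseteq[0,1]$ be an interval of length $\sim\lambda_en^{-\alpha_e}$, where $\lambda_e>0$, and put $\lambda=\prod_e\lambda_e$. For an injection $g:K\to[n]$, let $X_g$ count the injections $f:H\to[n]$ that extend $g$ and satisfy $U_{f(e)}\in I_e$ for all $e\in S$. Put $d^*=\max\{\delta(H/L):K\subseteq L\subseteq H\}$.
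\begin{itemize}
\item[(i)] $\mbbE X_g\sim\lambda n^{\delta(H/K)}$, and $\mbbE X_g^m=O(n^{md^*})$ for every $m$. For every $\eps>0$, w.h.p.\ $X_g\leq n^{d^*+\eps}$ for all $g$.
\item[(ii)] Suppose that $\delta(L/K)>0$ whenever $K\subsetneq L\subseteq H$. Then for every $\eps>0$, w.h.p.\ $|X_g-\mbbE X_g|\leq\eps\,\mbbE X_g$ for all $g$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.}
The case $K=H$ is trivial, and the formula for $\mbbE X_g$ is immediate. Consider injections $f_1,\ldots,f_m$ that extend $g$, and let $Y_i$ be the indicator that $f_i$ is counted. Put
\[
L_i=\Big\{h\in H:f_i(h)\in g(K)\cup\bigcup_{l<i}f_l(H)\Big\}.
\]
The sites $f_i(e)$, with $e\in S$ not on $L_i$, are distinct for distinct pairs $(i,e)$. Hence for every $A\subseteq[m]$,
\begin{equation}\label{eq:moment}
\mbbE\Big[\prod_{i\in A}Y_i\Big]\prod_{i\notin A}\mbbE Y_i=O\Big(\prod_{i=1}^mn^{\delta(H/L_i)-|H\setminus L_i|}\Big).
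\end{equation}
Given $L_1,\ldots,L_m$, there are $O(\prod_in^{|H\setminus L_i|})$ choices of $f_1,\ldots,f_m$. Their total contribution to \eqref{eq:moment} is therefore $O(n^{\sum_i\delta(H/L_i)})$. Taking $A=[m]$ gives the moment bound. Markov's inequality for large $m$ and a union bound over the at most $n^{|K|}$ maps $g$ complete (i).

For (ii), let $m$ be even and expand $\mbbE(X_g-\mbbE X_g)^m$ as a sum of terms $\mbbE\prod_i(Y_i-\mbbE Y_i)$. By independence, a term vanishes unless each set $V_i=f_i(H\setminus K)$ meets another one. Consider a nonvanishing term. The sets $V_i$ with $L_i=K$ are pairwise disjoint, and each of them meets a later $V_l$, for which $L_l\neq K$. One $V_l$ meets at most $|H|$ of them. So at least $m/(|H|+1)$ indices have $L_i\neq K$. Let $\kappa>0$ be the least value of $\delta(L/K)$ for $K\subsetneq L\subseteq H$. Since $\delta(H/L)=\delta(H/K)-\delta(L/K)$, \eqref{eq:moment} gives
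\[
\mbbE(X_g-\mbbE X_g)^m=O\big(n^{m\delta(H/K)-m\kappa/(|H|+1)}\big).
\]
Apply Markov's inequality for large $m$ and a union bound.
\hfill$\square$

\subsection{Closed sets}

A subset $X$ of a finite $\tau$-structure $M$ is {\em $t$-closed} if $\delta(Y/X)\geq0$ whenever $X\subseteq Y\subseteq M$ and $|Y\setminus X|\leq t$. We use four facts.
\begin{itemize}
\item[(C1)] If $X$ is $t$-closed and $|Y\setminus X|\leq t$, then $\delta(Y\cap X)\leq\delta(Y)$.
\item[(C2)] The intersection of two $t$-closed sets is $t$-closed.
\item[(C3)] If $X$ is $t$-closed in $M$, then a subset of $X$ is $t$-closed in $M$ if and only if it is $t$-closed in $M|X$.
\item[(C4)] A $t$-closed set stays $t$-closed when atoms are deleted from $M$ or $t$ is decreased.
\end{itemize}
Fact (C1) follows from \eqref{eq:submod}. Applying (C1) twice gives (C2), applying it once gives (C3), and (C4) is immediate.

By (C2), every tuple $\bar a$ lies in a least $t$-closed set $\cl_t(\bar a)$. The {\em $t$-closure type} of $\bar a$ is the isomorphism type of $(M|\cl_t(\bar a),\bar a)$. By (C3), closures can be computed inside any $t$-closed superset. In particular, for $t'\geq t$ the $t'$-closure type of a tuple determines the $t$-closure types of its subtuples. Also by (C3), $\bar a$ has the $t$-closure type $(H,\bar h)$ if and only if some embedding $H\to M$ with $t$-closed image sends $\bar h$ to $\bar a$. This is a first-order condition.

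\begin{lem}\label{lem:closure}
Fix $k$ and $t$. In a guarded model the following hold w.h.p.
\begin{itemize}
\item[(i)] Every set $X$ with $|X|\leq k$ has $\delta(X)\geq0$.
\item[(ii)] The $t$-closures of all $k$-tuples have size at most a constant $b(k,t)$.
\item[(iii)] The range of a given tuple $\bar a$, possibly empty, is $t$-closed.
\end{itemize}
\end{lem}

\noindent{\bf Proof.}
Parts (i) and (iii) hold in $\mcB^+$ by the formula for the expectation in Lemma~\ref{lem:moment}, and hence they hold in $\mcB$.

For (ii), choose $\eps>0$ such that every negative number $v-\sum_jm_j\alpha_j$, with $v\in\{0,\ldots,t\}$ and $m_j\in\mbbN$, is at most $-\eps$. Start with the range of a $k$-tuple. While the current set is not $t$-closed, add at most $t$ elements so that $\delta$ drops by at least $\eps$. By (i), for sets of size at most $k+t(k/\eps+1)$, this process stops within $k/\eps$ steps.
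\hfill$\square$

\medskip

Call a formula {\em determined by $t$-closure types} if there is a finite set of such types, independent of $n$, such that w.h.p.\ the formula holds for exactly the tuples whose type is in the set. The rest of this section proves the following dichotomy.

\begin{prop}\label{prop:dichotomy}
Every guarded model satisfies one of the following.
\begin{itemize}
\item[(I)] Every first-order formula is determined by $t$-closure types for some $t$, and the model is regular. If all $\alpha_j$ are $0$, it is densely regular.
\item[(II)] The model is not uniformly finite, and $\{\alpha_1,\ldots,\alpha_s\}$ is resonant.
\end{itemize}
\end{prop}

We use induction on $s\geq0$. Each reduct $\mcB\uhr\tau_j$ is a guarded model. If one of the proper reducts satisfies (II), then so does $\mcB$. So we assume from now on that they all satisfy (I). Then there is $t_0$ such that each guard $\gamma_j$ is determined, in $\mcB\uhr\tau_{j-1}$, by a set $\Gamma_j$ of $t_0$-closure types.

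\subsection{Counting extensions}

A site $(j,\bar h)$ on a finite $\tau$-structure $H$ is {\em open} in $H$ if the $t_0$-closure type of $\bar h$ in $H\uhr\tau_{j-1}$ belongs to $\Gamma_j$. We call $H$ {\em legal} if all its atoms are open and $\delta(X)\geq0$ for all $X\subseteq H$.

By (C3) and (C4), a site on a $t_0$-closed set $X\subseteq H$ is open in $H|X$ if and only if it is open in $H$. Hence $t_0$-closed substructures of legal structures are legal. Moreover, w.h.p.\ the open sites of $\mcB$ are exactly those whose guard holds. So w.h.p.\ every $t_0$-closed substructure of $\mcB$ of bounded size is legal.

Let $H$ be legal and let $\eta>0$ be small. An injection $f:H\to[n]$ passes the {\em narrow test} at a site $e=(j,\bar h)$ if
\begin{itemize}
\item $U_{f(e)}\leq(1-\eta)p_j$ in case $e$ is an atom of $H$, and
\item $U_{f(e)}>(1+\eta)p_j$ in case $e$ is dense, open and not an atom.
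\end{itemize}
At all other sites nothing is required. The {\em wide test} is defined by exchanging $1-\eta$ and $1+\eta$.

\begin{lem}\label{lem:embedding}
Let $H$ be legal and $K\subseteq H$. W.h.p.\ the following hold for every injection $f:H\to[n]$ such that $f|K$ is an embedding into $\mcB$ and $f(H)$ is $t_0$-closed in $\mcB$.
\begin{itemize}
\item[(i)] If $f$ is an embedding, then it passes all wide tests.
\item[(ii)] Suppose that $f$ passes the narrow tests at the sites not on $K$, and that every atom of $\mcB^+$ on $f(H)$ but not on $f(K)$ is the image of an atom of $H$. Then $f$ is an embedding.
\end{itemize}
\end{lem}

\noindent{\bf Proof.}
Suppose that $f$ embeds $H\uhr\tau_{j-1}$ into $\mcB\uhr\tau_{j-1}$. Since $f(H)$ is $t_0$-closed, $\gamma_j(f(\bar h))$ holds if and only if $(j,\bar h)$ is open in $H$. Now (i) follows from the definition of a guarded model.

For (ii) use induction on $j$, and let $e=(j,\bar h)$ not be on $K$. If $e$ is not open, then it is not an atom, by legality, and neither is $f(e)$, because the guard fails. If $e$ is an atom, or is open and dense, then the narrow test decides $f(e)$ correctly. If $e$ is sparse and not an atom, then $f(e)$ is not an atom of $\mcB^+$, and hence not of $\mcB$.
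\hfill$\square$

\begin{lem}\label{lem:extension}
Let $t\geq t_0$, let $H$ be legal and $K\subseteq H$, and suppose that $\delta(L/K)>0$ whenever $K\subsetneq L\subseteq H$. Then there is $\lambda>0$ such that, for every $\eps>0$, the following holds w.h.p. For every embedding $g:H|K\to\mcB$ with $t$-closed image, the number of embeddings $f:H\to\mcB$ with $t$-closed image that extend $g$ is within a factor $1\pm\eps$ of $\lambda n^{\delta(H/K)}$.
\end{lem}

\noindent{\bf Proof.}
We may assume that $K\neq H$. Put $d=\delta(H/K)$. Apply Lemma~\ref{lem:moment}(ii) to the narrow and to the wide tests at the sites not on $K$. Uniformly in $g$, the numbers of extensions that pass them are asymptotic to $\lambda^-(\eta)n^d$ and $\lambda^+(\eta)n^d$. Both coefficients tend to the same $\lambda>0$ as $\eta\to0$. Lemma~\ref{lem:embedding}(i) now gives the upper bound.

For the lower bound, by Lemma~\ref{lem:embedding}(ii), it suffices to show that only $o(n^d)$ of the extensions $f$ that pass the narrow tests have one of two defects:
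\begin{enumerate}
\item some atom of $\mcB^+$ on $f(H)$ but not on $g(K)$ is not the image of an atom of $H$;
\item $f(H)$ is not $t$-closed in $\mcB$.
\end{enumerate}
In each case we find a structure $H'$, from a fixed finite list, whose domain contains $H$ and which satisfies
\begin{equation}\label{eq:gap}
\delta(H'/L)<d\qquad\text{for all }K\subseteq L\subseteq H'.
\end{equation}
Moreover, $f$ will extend to an injection on $H'$ that sends the sparse atoms not on $K$ to atoms of $\mcB^+$. Lemma~\ref{lem:moment}(i) then gives the bound $o(n^d)$, uniformly in $g$.

In case (1), let $H'$ be $H$ with the extra atom added. For $L\neq K$ we already have $\delta(H/L)<d$. For $L=K$ the extra atom makes the inequality strict.

In case (2), choose an inclusion-minimal $Z\subseteq[n]\setminus f(H)$ with $|Z|\leq t$ and $\delta(f(H)\cup Z/f(H))<0$ in $\mcB$. Let $H'$ be the structure on the disjoint union $H\cup Z$ that has the atoms of $H$ and the preimages of the atoms of $\mcB$ on $f(H)\cup Z$ that meet $Z$. By \eqref{eq:submod},
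\[
\delta(H'/L)\leq\delta(H'/H\cup L)+\delta(H/H\cap L).
\]
By minimality of $Z$, the first term is negative unless $Z\subseteq L$, in which case it is $0$. The second term is less than $d$ unless $H\cap L=K$, in which case it is $d$. So only $L=K\cup Z$ remains. Since $g(K)$ is $t$-closed we have $\delta(K\cup Z/K)\geq0$, and hence
\[
\delta(H'/K\cup Z)=\delta(H'/H)+d-\delta(K\cup Z/K)<d.
\]
This proves \eqref{eq:gap}.
\hfill$\square$

\subsection{The dichotomy}

A {\em critical pair} consists of a legal $H$ and a set $K\subsetneq H$ such that $\delta(H/K)=0$ and $\delta(L/K)\geq0$ for all $K\subseteq L\subseteq H$. The next two lemmas complete the proof of Proposition~\ref{prop:dichotomy}.

\begin{lem}\label{lem:count}
If there is no critical pair, then {\rm(I)} holds.
\end{lem}

\noindent{\bf Proof.}
Fix $t\geq t_0$ and a $t$-closure type $(H,\bar h\bar h')$. For each $\bar a$ we count the $\bar b$ such that $\bar a\bar b$ has this type. If $H$ is not legal, then w.h.p.\ there are none. So assume that $H$ is legal. The count is the number of embeddings $f:H\to\mcB$ with $t$-closed image and $f(\bar h)=\bar a$, divided by the number of automorphisms of $(H,\bar h\bar h')$.

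Among the subsets of $H$ that contain $\bar h$ and have the least $\delta$, let $K$ be inclusion-minimal. Suppose that $L\supsetneq K$ and $\delta(L/K)=0$. Then $L$ is $t_0$-closed in $H$, so $H|L$ is legal and forms a critical pair with $K$. This is excluded, so $\delta(L/K)>0$ for all $L\supsetneq K$. In particular $K$ is $t$-closed in $H$. By (C3), each $f$ as above restricts to an embedding of $H|K$ with $t$-closed image.

Let $\nu(\bar a)$ be the number of embeddings $g:H|K\to\mcB$ with $t$-closed image and $g(\bar h)=\bar a$. Put $t'=\max(t,|H|)$ and $C=\cl_{t'}(\bar a)$. For each such $g$, (C1) gives $\delta(g(K)\cap C)\leq\delta(g(K))$, so $g(K)\subseteq C$ by minimality of $K$. By (C3), whether $g(K)$ is $t$-closed is decided in $\mcB|C$. So $\nu(\bar a)$ depends only on the $t'$-closure type of $\bar a$. By Lemma~\ref{lem:extension}, on each such type our count is either w.h.p.\ zero or asymptotic to a positive constant times $n^{\delta(H/K)}$.

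By Lemma~\ref{lem:closure}(ii), w.h.p.\ only finitely many closure types of a given arity occur. So the formulas determined by closure types include the atomic formulas and are closed under Boolean connectives. By the previous paragraph they are also closed under existential quantification. Hence they include all first-order formulas. Summing the counts over finitely many types gives regularity.

If all $\alpha_j$ are $0$, then all sets are closed, $H=\rng(\bar h\bar h')$ and $K=\rng(\bar h)$. So $\delta(H/K)$ is the number of elements of $\bar h'$ outside $\bar h$, and the model is densely regular.
\hfill$\square$

\begin{lem}\label{lem:critical}
If there is a critical pair $(H,K)$, then {\rm(II)} holds.
\end{lem}

\noindent{\bf Proof.}
The equation $\delta(H/K)=0$ writes the positive integer $|H\setminus K|$ as a sum of exponents, which gives resonance. Fix $m$. We find $m'$ such that, with probability bounded away from $0$, some embedding of $H|K$ has between $m$ and $m'$ extensions to an embedding of $H$. This contradicts uniform finiteness for the quantifier-free formula that describes $H$.

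Let $M$ consist of copies $H^1,\ldots,H^m$ of $H$ glued along $K$, with no further atoms, and put $d=\delta(K)$. For $X\subseteq M$ we have
\[
\delta(X)=\delta(X\cap K)+\sum_i\delta(X\cap H^i/X\cap K).
\]
By \eqref{eq:submod}, the $i$th summand is at least $\delta((X\cap H^i)\cup K/K)\geq0$. Hence $\delta(X)\geq0$ for all $X$, and $\delta(X)\geq d$ for all $X\supseteq K$. Also $\delta(M)=\delta(H^i)=d$. So each $H^i$ is $t_0$-closed in $M$.

Fix a small $\eta$. Call an injection $f:M\to[n]$ a {\em candidate} if it passes all narrow tests of every $H^i$. By Lemma~\ref{lem:moment}(i), over the empty set, the number of candidates has mean of order $n^d$ and second moment $O(n^{2d})$. By the Paley--Zygmund inequality there is $c>0$ such that, for large $n$, there are at least $cn^d$ candidates with probability at least $c$.

Call a candidate {\em defective} if $f(M)$ is not $t_0$-closed in $\mcB^+$, or carries an atom of $\mcB^+$ that is not the image of an atom of $M$. A defective candidate extends to an injection of some $M'$, with at most $t_0$ further elements and $\delta(M')<d$, that sends sparse atoms to atoms of $\mcB^+$. So the expected number of defective candidates is $o(n^d)$.

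A {\em partner} of $f$ is an injection $f':H\to[n]$ that agrees with $f$ on $K$ and sends the sparse atoms not on $K$ to atoms of $\mcB^+$. Condition on $f$ being a candidate, and fix $K\subseteq L\subseteq H$. The expected number of partners with $(f')^{-1}(f(M))=L$ is $O(n^{\delta(H/L)})$. This is $O(1)$, because $\delta(H/L)=-\delta(L/K)\leq0$. So the expected number of candidates with more than $m'$ partners is $O(n^d/m')$, with a constant independent of $m'$.

By Markov's inequality we can fix $m'$ so that, for large $n$, with probability at least $c/2$ there is a nondefective candidate $f$ with at most $m'$ partners. For this $f$, each $f(H^i)$ is $t_0$-closed in $\mcB^+$ by (C3), and hence in $\mcB$ by (C4). Outside an event of probability $o(1)$, Lemma~\ref{lem:embedding}(ii), over the empty set, shows that each $f|H^i$ is an embedding into $\mcB$. So $f|K$ has at least $m$ extensions to an embedding of $H$. Every such extension is a partner, so there are at most $m'$.
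\hfill$\square$

\section{Asymptotic elimination of aggregation functions}\label{sec:elim}

\subsection{Elimination for regular distributions}

\begin{prop}\label{prop:formulas}
Let $\mbbP$ be regular and let $\varphi$ be noncritical.
\begin{itemize}
\item[(i)] If $\varphi$ is tame, then it is asymptotically equivalent to a first-order basic formula.
\item[(ii)] If $\varphi$ is sharp, then $\varphi$ and $1-\varphi$ are piecewise monomial.
\end{itemize}
If $\mbbP$ is densely regular, the same holds with the extended rule {\rm(T)} of Theorem~\ref{thm:dense}.
\end{prop}

\noindent{\bf Proof.}
By noncriticality we may assume that all $CPL$-formulas in $\varphi$ are first-order. We prove (i) and (ii) together by induction on the rules. Rule (S1) is clear, and the case of (S3) follows from (i).

\smallskip
{\em Rule} (T). A bounded piecewise monomial function converges on each cell, so (ii) implies (i) for sharp formulas. Connectives preserve (i), since they are uniformly continuous.

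Consider $F(\varphi_1,\ldots,\varphi_k:\bar y:\chi_1,\ldots,\chi_k)$, where $\varphi_i$ is asymptotically equivalent to $\bigwedge_j(\gamma_{i,j}(\bar x,\bar y)\to c_{i,j})$. By regularity there is a partition of the tuples $\bar x$ such that, on each cell, the number of solutions $\bar y$ of each $\chi_i\wedge\gamma_{i,j}$ is zero or asymptotic to a monomial. Fix a cell. If some $\chi_i$ has no solutions there, the value is $0$. Otherwise the nonzero counts and the $c_{i,j}$ define profiles $\Pi_1,\ldots,\Pi_k$. For every $\eta>0$, w.h.p.\ the arguments of $F$ fit these profiles at $(n,\eta)$, for all tuples in the cell. By Lemma~\ref{lem:test}(i) the value converges uniformly on the cell.

If $\mbbP$ is densely regular and the $\chi_i$ are one complete identity type, then all exponents in the profiles are equal. By Lemma~\ref{lem:test}(ii) the argument then applies to every admissible $F$.

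\smallskip
{\em Rule} (S2). Sums, products, maxima and minima of piecewise monomial functions are piecewise monomial. This handles $\neg$, $\wedge$ and $\vee$. It also handles weighted means, because
\[
1-\big(uv+(1-u)w\big)=u(1-v)+(1-u)(1-w).
\]
Now consider an aggregation of a sharp formula $\varphi(\bar x,\bar y)$. Take a partition that works for both $\varphi$ and $1-\varphi$, and partition the tuples $\bar x$ as above. On each cell the aggregated sequence is empty or consists of a fixed number of blocks of monomial size. Within a block, the entries $r$ are uniformly negligible or uniformly asymptotic to one monomial, and the same is true of the numbers $1-r$. Hence the sum, the maximum and the minimum of the $r$, and of the $1-r$, are piecewise monomial. So is the length, which is either a fixed integer or tends to infinity. This handles $\am$, $\max$, $\min$ and $\mathrm{length}^{-\alpha}$.

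If two sequences have noisy-or values $u$ and $v$, their concatenation has the value $u+(1-u)v$, which is a weighted mean. So it suffices to treat one block. A block of fixed size is handled by the same formula. Suppose that the size is $\sim\nu n^d$ with $d>0$, and let $\Sigma$ be the sum of the entries. If the entries are negligible, so is the noisy-or, since it is at most $\Sigma$. Otherwise the entries are $\sim\mu n^{-\alpha}$ and $\Sigma\sim\mu\nu n^{d-\alpha}$. If $d>\alpha$, then $\prod(1-r)\leq e^{-\Sigma}$ is negligible. If $d\leq\alpha$, then the entries tend to $0$, so $\prod(1-r)=e^{-(1+o(1))\Sigma}$. The noisy-or then tends to $1-e^{-\mu\nu}$ if $d=\alpha$, and is asymptotic to $\Sigma$ if $d<\alpha$. In all cases (ii) holds.
\hfill$\square$

\subsection{From networks to guarded models}

\begin{lem}\label{lem:reduction}
Let $\mbbP$ be induced by a power-law network $\mbbG$. Then one of the following holds.
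\begin{itemize}
\item[(i)] $\mbbP$ is not uniformly finite, and the set of exponents of $\mbbG$ is resonant.
\item[(ii)] The random structure $\mcA$ can be coupled with a guarded model $\mcB$ that satisfies {\rm(I)}, so that w.h.p.\ each is defined in the other by fixed first-order formulas. The exponents of $\mcB$ are exponents of $\mbbG$, and w.h.p.\ each $N_j$ is the conjunction of its guard and a $\sigma$-literal.
\end{itemize}
If $\mbbG$ has no positive exponent, then {\rm(ii)} holds, also under the extended rule {\rm(T)}.
\end{lem}

\noindent{\bf Proof.}
We construct $\mcA\uhr\sigma_i$ and $\mcB$ by induction on $i$, starting with empty signatures. Suppose that (ii) holds for $\mcA\uhr\sigma_{i-1}$. This reduct is then regular, and it is densely regular if $\mbbG$ has no positive exponent. By Proposition~\ref{prop:formulas}, $\theta_i$ and $1-\theta_i$ are piecewise monomial on a common partition $(\gamma_l)$.

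Since the two functions add up to $1$, on each cell $\gamma_l$ we can choose $q_l\in\{\theta_i,1-\theta_i\}$ so that either $q_l$ is negligible, or $q_l\sim\mu_ln^{-\alpha_l}$ with $\alpha_l>0$ or with $\alpha_l=0$ and $\mu_l<1$. Let $R^l$ be $R_i$ if $q_l=\theta_i$, and $\neg R_i$ otherwise. Take fresh independent uniform variables $U_{(l,\bar a)}$. For $\bar a$ in $\gamma_l$, declare $R^l(\bar a)$ true if and only if $U_{(l,\bar a)}\leq q_l(\bar a)$. This gives $R_i$ the correct conditional distribution.

If $q_l$ is negligible, then w.h.p.\ $R^l$ fails on the whole cell. For every other cell, add to $\mcB$ a symbol $N_l$, interpreted as $\gamma_l\wedge R^l$. Its guard is the translation of $\gamma_l$ into the earlier signature of $\mcB$. The result is a guarded model, and each $\alpha_l$ is an exponent of $\mbbG$. W.h.p.\ $R_i$ is a fixed Boolean combination of the $\gamma_l$ and the $N_l$.

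Now apply Proposition~\ref{prop:dichotomy}. In case (I) the induction continues. In case (II) we obtain (i), because $\mcB$ is definable in $\mcA$. Case (II) is impossible if there is no positive exponent.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
If $\mbbP$ is uniformly finite, or if the exponents are nonresonant, then Lemma~\ref{lem:reduction}(ii) holds and $\mbbP$ is regular. Proposition~\ref{prop:formulas} shows that (c) implies (a).

To see that (a) implies (b), let $\varphi(\bar x,\bar y)$ be first-order. The tame formula
\[
\am\big(\bar y=\bar z:\bar y\bar z:\varphi(\bar x,\bar y)\wedge\varphi(\bar x,\bar z)\big)
\]
has the value $1/|\varphi(\bar a,\mcA)|$ whenever $\varphi(\bar a,\mcA)\neq\es$. By (a) it is asymptotically equivalent to a formula with a finite set $V$ of values. Choose $m\geq1$ such that $1/l\notin V$ for all $l\geq m$. For every $m'\geq m$ the set $\{1/m,\ldots,1/m'\}$ has positive distance from $V$. So w.h.p.\ no count lies in $[m,m']$.
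\hfill$\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{cor:conv} and Theorem~\ref{thm:dense}.}
In both situations Lemma~\ref{lem:reduction}(ii) holds, and Proposition~\ref{prop:formulas} gives a first-order basic formula $\varphi'$ that is asymptotically equivalent to $\varphi$. Choose $t\geq t_0$ such that the cells of $\varphi'$ are determined by $t$-closure types in $\mcB$.

Consider a tuple $\bar a$ whose range is $t$-closed. Its closure type is its atomic $\tau$-type. W.h.p.\ the latter is, for all such tuples, a fixed function of the atomic $\sigma$-type. This follows by induction on $j$: on subtuples of $\bar a$, the guard of $N_j$ is determined by the atomic $\tau_{j-1}$-type of $\bar a$, and $N_j$ is the conjunction of this guard and a $\sigma$-literal. So there is a basic probability formula $\psi$ that w.h.p.\ agrees with $\varphi'$ on all tuples with $t$-closed range.

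If there is no positive exponent, then every set is closed, and Theorem~\ref{thm:dense} follows. In general, the range of a fixed tuple is w.h.p.\ closed, by Lemma~\ref{lem:closure}(iii). This gives the first claim of the corollary. Applied to the empty tuple, it gives the claim about sentences.

Finally, let $\gamma$ be a cell of $\psi$. Since $\mbbP_n$ is invariant under permutations of $[n]$, the probability of $\gamma(\bar a)$ is the expected proportion of solutions of $\gamma$ among the tuples with the identity type of $\bar a$. This proportion is the value of a tame sentence, so it converges in probability to a constant. Hence the probability of each cell converges.
\hfill$\square$

\section{Necessity of the hypotheses}\label{sec:necessity}

\subsection{Resonant exponents}

The next proof uses a random relation to quantify over relations on small sets. This idea comes from the nonconvergence proofs in \cite{KS, SS}.

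\medskip
\noindent{\bf Proof of Theorem~\ref{thm:exponents}.}
Theorem~\ref{thm:main} shows that (a) implies (b), and Corollary~\ref{cor:conv} shows that (b) implies (c). Suppose that $\alpha_1+\cdots+\alpha_l=m\in\mbbN^+$ with all $\alpha_i\in E$. Take independent relations $E_1,\ldots,E_l$ of arity $2m$ with probabilities $n^{-\alpha_i}$, and a relation $T$ of arity $3m$ with probability $1/2$.

Let variables range over $V=[n]^m$ and put $N=n^m$. The set $S_x=\{y\in V:\bigwedge_iE_i(x,y)\}$ contains each $y$ independently with probability $1/N$. Say that $z$ {\em codes} the relation $\{(u,v)\in S_x\times S_{x'}:T(z,u,v)\}$. Call $(x,x')$ {\em rich} if every subset of $S_x\times S_{x'}$ has a code. Richness is first-order, because it is equivalent to the coded relations being closed under changing one pair.

Let $\Phi$ say that there is $x$ with the following three properties:
\begin{itemize}
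\item $(x,x)$ is rich;
\item some $z$ codes an involution of $S_x$ without fixed points;
\item whenever $(x',x')$ is rich, some $z$ codes an injection $S_{x'}\to S_x$.
\end{itemize}

For each $k\geq m$ choose a power $n$ of $2$ with $2^{k^2+k}\leq N<2^{(k+1)^2}$, and let $k\to\infty$. If $|S_x|>k$, then $(x,x)$ is not rich, since there are too few codes. The probability that some pair with $|S_x|,|S_{x'}|\leq k$ is not rich is at most
\[
N^22^{k^2}\big(1-2^{-k^2}\big)^N\leq N^22^{k^2}e^{-2^k}\to0.
\]
The events $|S_x|=k$ are independent and have probability at least $k^{-k}/4$. Since $Nk^{-k}\to\infty$, w.h.p.\ one of them occurs. So w.h.p.\ $\Phi$ holds if and only if $k$ is even, and (c) fails.
\hfill$\square$

\subsection{Other aggregation functions}

We build a network in which, at some parameters, the arguments of $F$ are exactly a prescribed member of a testing family.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:maximal}.}
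Let $F$ diverge along testing families $(\bar r_{i,m})_m$, $i=1,\ldots,k$. Index the triples of the $k$ profiles by disjoint sets $J_1,\ldots,J_k$. For large $m$, fix decompositions into blocks that witness the testing property. Choose an integer $D>4\sum_jd_j$ and put $m=m(n)=\lfloor n^{1/D}\rfloor$. Let $b_j\sim\mu_jn^{d_j/D}$ be the size of block $j$ at index $m(n)$.

\smallskip
{\em The network.} For each $j$ with $d_j>0$ take a unary relation $P_j$ with probability $2b_j/n$, for large $n$. Take also a binary relation $T$ with probability $1/2$. All these relations are independent. W.h.p.\ the $P_j$ are disjoint, have sizes $(2+o(1))b_j$, and contain $o(n^{1/4})$ elements altogether.

By Chernoff's bound there is $c>0$ such that w.h.p., over any boundedly many elements, each pattern of $T$-atoms is realized by at least $n^c$ new elements in each $P_j$, and by at least $n^c$ outside all $P_j$. These extension axioms imply that every first-order formula is asymptotically equivalent to a quantifier-free one. They also imply that a quantifier-free formula with a solution not contained in its parameters has at least $n^c$ solutions. So the network is uniformly finite.

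\smallskip
{\em The formulas.} For each $j$ with $d_j=0$ take a tuple $\bar w_j$ of $\mu_j$ variables, and let $\bar w$ be their concatenation. Let $\beta_j(x,\bar w,y)$ be $P_j(y)\wedge T(x,y)$ if $d_j>0$, and let it say that $y$ occurs in $\bar w_j$ otherwise. Put $v(y)=\am(T(z,y):z:\top)$.

Let $h_{j,n}:[0,\infty)\to[0,1]$ be the piecewise linear function whose values at $0,\ldots,b_j-1$ list block $j$, and which is constant from $b_j-1$ on. For small $n$ let it be the constant $c_j$. Then $h_{j,n}\to c_j$ uniformly as $n\to\infty$. Define
\[
G_j(\bar p,\bar q)=h_{j,|\bar q|}\Big(\sum_a\min\big(1,\ |\bar q|\cdot\max(0,\am(\bar q)-p_a)\big)\Big)
\]
if $|\bar p|\leq|\bar q|$, and $G_j(\bar p,\bar q)=c_j$ otherwise. This function is continuous at fixed lengths and tends to $c_j$ if either length tends to infinity. So it is power-admissible, and
\[
\rho_j(x,\bar w,y)=G_j\big(v(y'),v(y):y':\beta_j(x,\bar w,y'),\top\big)
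\]
is tame. The values of $v$ are multiples of $1/n$. Hence, if $\beta_j$ has solutions, $\rho_j$ is $h_{j,n}$ applied to the number of solutions $y'$ with $v(y')<v(y)$. Put
\[
\chi_i=\bigvee_{j\in J_i}\beta_j,\qquad\varphi_i=\bigvee_{j\in J_i}(\beta_j\wedge\rho_j),\qquad\Psi=F(\varphi_1,\ldots,\varphi_k:y:\chi_1,\ldots,\chi_k).
\]
Suppose that the solution sets of the $\beta_j$ are disjoint, have sizes exactly $b_j$, and that $v$ is injective on each. Then the value of $\Psi(x,\bar w)$ is $F(\bar r_{1,m},\ldots,\bar r_{k,m})$.

\smallskip
{\em Finding parameters.} Fix $\bar w=(1,\ldots,|\bar w|)$. Two given elements have the same value of $v$ with probability $O(n^{-1/2})$. So w.h.p.\ $v$ is injective on $W=\rng(\bar w)\cup\bigcup_jP_j$. For a large constant $C$, the following event has probability bounded away from $0$: no relation holds on $\rng(\bar w)$, the $P_j$ are disjoint, and $\big||P_j|-2b_j\big|\leq C\sqrt{b_j}$ whenever $d_j>0$.

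Condition on the sets $P_j$ and on the atoms on $\rng(\bar w)$, within this event. Call $x\notin W$ {\em suitable} if no relation holds on $\rng(x\bar w)$ and $x$ has exactly $b_j$ out-neighbours in each $P_j$. These events are independent for different $x$. By the local limit theorem, each has probability $\Omega(\prod_jb_j^{-1/2})$, which is at least $n^{-1/4}$ for large $n$. So w.h.p.\ a suitable $x$ exists.

Thus, with probability bounded away from $0$, $\Psi$ has the value $F(\bar r_{1,m},\ldots,\bar r_{k,m})$ at some tuple of distinct elements on which no relation holds. By quantifier elimination, a first-order basic formula w.h.p.\ takes one fixed value on all such tuples. If $\Psi$ were asymptotically equivalent to such a formula, then $F(\bar r_{1,m(n)},\ldots,\bar r_{k,m(n)})$ would converge. This is a contradiction, since $m(n)$ takes every positive integer value.
\hfill$\square$

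\begin{rem}{\bf (Sharpness and noncriticality)}
Let $P(x)$ have probability $1/2$ and put $\psi=\max(0,\am(P(y):y:\top)-1/2)$. This sentence is tame. With probability tending to $1/2$ its value is $0$, and with probability tending to $1/2$ it is at least $n^{-2/3}$. So each of the sentences
\[
\nor(\psi:y:\top),\qquad\max\big(\gm((x\neq y)\vee\psi:y:\top):x:\top\big),\qquad\|P(y)\mid\top\|_y\geq\tfrac12
\]
converges in distribution to a fair coin, and none of them can be eliminated.

Thus noisy-or cannot be applied to all tame formulas, $\gm$ cannot be used without the identity constraint, and noncriticality cannot be dropped. (In particular $\gm$ is not strongly admissible, although this is stated in \cite{KW2}: compare $(0,1,\ldots,1)$ with $(1,\ldots,1)$.) If $\psi$ or the third sentence is used as the probability of a unary relation $Q$, then the network is uniformly finite, but the probability of $\exists xQ(x)$ tends to $1/2$. So Corollary~\ref{cor:conv} needs both hypotheses on the formulas $\theta_i$.
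\end{rem}

\section{Conclusion}

For power-law networks, asymptotic elimination of aggregation functions is equivalent to uniform finiteness, which is a property of first-order formulas alone. Nonresonance is the exact condition on a set of exponents that guarantees it, and the class of power-admissible functions cannot be enlarged.

We have not determined which individual networks satisfy a convergence law when uniform finiteness fails. Both outcomes occur. The network in the proof of Theorem~\ref{thm:exponents} has no convergence law, whereas $G(n,c/n)$ has one for first-order logic \cite{Lyn} and for the logic with means and suprema of \cite{ABL}.

\end{document}
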